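\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathcal W}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Osc}{\operatorname{Osc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks
\title[A sharp threshold for McKean--Vlasov SDEs with L\'evy noise]
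{A sharp threshold for ergodicity and propagation of chaos of McKean--Vlasov processes with L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when a weak mean-field interaction preserves the exponential ergodicity of an SDE with pure jump L\'evy noise and a drift that is contractive at large distances. For an absolutely continuous L\'evy measure we give an exact answer. If the total jump rate exceeds the one-sided Lipschitz constant of the drift, then for weak interactions the particle system contracts at a rate independent of its size, the McKean--Vlasov equation is exponentially ergodic, and chaos propagates uniformly in time. Otherwise, including the case of equality, there is a drift for which arbitrarily weak interactions create several invariant measures. We then remove absolute continuity. For drifts with a bounded and uniformly continuous gradient, the positive results hold for every L\'evy measure with infinite mass near $d$ independent directions, however singular or sparse. Conversely, if $d\ge2$ and the L\'evy measure has finite mass outside some hyperplane, then arbitrarily weak interactions cause a phase transition even for a smooth drift.
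\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec1}

For non-degenerate diffusions in a confining force field, a sufficiently weak mean-field interaction does not change the long time behaviour. The nonlinear equation is exponentially ergodic, and the particle system approximates it uniformly in time (see \cite{Eb,EGZ,DEGZ}). This paper asks for which jump noises the same principle holds. We consider the McKean--Vlasov equation
\begin{equation}\label{MV}
dX_t=b(X_t,\mu_t)\,dt+dZ_t,\qquad \mu_t=\operatorname{Law}(X_t),
\end{equation}
on $\R^d$, and the particle system
\begin{equation}\label{PS}
dX^i_t=b\Big(X^i_t,\frac1n\sum_{j=1}^n\delta_{X^j_t}\Big)dt+dZ^i_t,\qquad 1\le i\le n.
\end{equation}
Here $Z$ is a pure jump L\'evy process with L\'evy measure $\nu$, and the $Z^i$ are independent copies of $Z$. \emph{We always assume that $\int_{\{|z|>1\}}|z|\,\nu(dz)<\infty$.} Let $\mathscr P_1$ be the set of probability measures on $\R^d$ with finite first moment, equipped with the $L^1$-Wasserstein distance $W_1$. For $K_1\ge0$ and $K_2,l_0>0$ put
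$$\kappa(r)=K_1\I_{\{r\le l_0\}}-K_2\I_{\{r>l_0\}}.$$
The standard hypothesis on the drift is the following, where $\eps$ measures the interaction.
\begin{itemize}
\item[(1-i)] \emph{$b$ is continuous on $\R^d\times\mathscr P_1$, and for all $x,y\in\R^d$ and $\mu,\mu'\in\mathscr P_1$,}
$$\<b(x,\mu)-b(y,\mu'),x-y\>\le\kappa(|x-y|)|x-y|^2+\eps\,W_1(\mu,\mu')\,|x-y|.$$
\end{itemize}

The closest earlier work is that of Liang, Majka and Wang \cite{LMW}, which builds on the couplings of \cite{Wang,Maj,LW}. Their conditions on the noise involve the overlap
$$J(r)=\inf_{|x|\le r}\big(\nu\wedge(\delta_x*\nu)\big)(\R^d).$$
Without interaction they obtain exponential ergodicity as soon as $J(r)>0$ for some $r>0$ \cite[Theorems 1.1 and 2.2]{LMW}. For small $\eps>0$ they prove exponential ergodicity of \eqref{MV} and, for convolution interactions and finite variance, uniform in time propagation of chaos \cite[Theorems 1.4 and 1.2]{LMW}. These two results need the much stronger condition
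\begin{equation}\label{Jalpha}
\liminf_{r\to0}r^\alpha J(r)>0\quad\text{for some }\alpha>0,
\end{equation}
and the extension of their Theorem 2.2 to \eqref{MV} is left open in \cite[Section 2.3]{LMW}. The coupling approach was later carried over to Langevin dynamics in \cite{LWZ}. Even for $\eps=0$, a high concentration of small jumps has seemed necessary for contraction in $W_1$; see \cite[Remark 1.6]{Maj} and \cite[Section 1.1]{LW}. Moreover, $J\equiv0$ for every singular L\'evy measure, and in particular for every noise with $d\ge2$ independent coordinates. Propagation of chaos on bounded time intervals is known for such noises \cite{Cav,HRW}.

To state our results, let $P^n_t$ be the semigroup of \eqref{PS}, and let $\W_n$ be the $L^1$-Wasserstein distance on $(\R^d)^n$ for the metric $\frac1n\sum_i|x^i-y^i|$. We are interested in three properties, required for all $t\ge0$, $n\ge1$ and all initial laws with finite first moment.
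\begin{itemize}
\item[(E1)] \emph{Contraction independent of $n$:}
$$\W_n(\pi P^n_t,\pi'P^n_t)\le Ce^{-\lambda t}\,\W_n(\pi,\pi').$$
\item[(E2)] \emph{Exponential ergodicity:} \eqref{MV} has a unique invariant measure in $\mathscr P_1$, and any two solutions satisfy
$$W_1(\mu_t,\mu'_t)\le Ce^{-\lambda t}\,W_1(\mu_0,\mu'_0).$$
\item[(E3)] \emph{Uniform in time propagation of chaos:} there are $\delta_n\to0$, independent of $t$ and $\pi$, such that
$$\W_n(\pi P^n_t,\mu_t^{\otimes n})\le Ce^{-\lambda t}\,\W_n(\pi,\mu_0^{\otimes n})+\delta_n.$$
If $b(x,\mu)=\int k(x,y)\,\mu(dy)$, and $\mu_0$ and $\I_{\{|z|>1\}}\nu$ have a finite moment of order $p\in(1,2]$, then $\delta_n=O(n^{-(1-1/p)})$.
\end{itemize}

For L\'evy measures with a density, everything is decided by comparing two numbers.

\begin{theorem}\label{T1}
Suppose that $\nu$ is absolutely continuous, and fix $K_1\ge0$ and $K_2,l_0>0$.
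\begin{itemize}
\item[(i)] If $K_1<\nu(\R^d)\le\infty$, then there are $\eps_*,C,\lambda>0$, depending only on $\kappa$ and $\nu$, such that {\rm(E1)--(E3)} hold for every drift satisfying {\rm(1-i)} with $\eps\le\eps_*$.
\item[(ii)] If $K_1\ge\nu(\R^d)$, then for every $\eps>0$ there is a drift satisfying {\rm(1-i)} for which \eqref{MV} has at least two invariant measures in $\mathscr P_1$.
\end{itemize}
\end{theorem}

Thus small jumps play no special role, and no regularity of the density is needed. Theorem \ref{T1} is a special case of two results on arbitrary L\'evy measures, Theorems \ref{T2} and \ref{T4} below. For a function $f$ on $\R^d$ with Lipschitz constant $\Lip(f)<\infty$ and a finite measure $\nu_0\le\nu$, write
$$\Osc(f)=\sup_{x,y}\frac{|f(x)-f(y)|}{1+|x-y|},\qquad \nu_0f(x)=\int f(x+z)\,\nu_0(dz).$$
Let $\Lambda_-(\nu)\in[0,\infty]$ be the supremum of all $\sigma\ge0$ for which there are a measure $\nu_0\le\nu$ of finite mass $M\ge\sigma$ and a constant $C_1$ with
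\begin{equation}\label{Lambda}
\Lip(\nu_0f)\le(M-\sigma)\Lip(f)+C_1\Osc(f)\quad\text{for all Lipschitz }f.
\end{equation}

\begin{theorem}\label{T2}
The conclusion of Theorem {\rm\ref{T1}(i)} holds for every L\'evy measure with $\Lambda_-(\nu)>K_1$.
\end{theorem}

By Lemma \ref{Lval} below, $\Lambda_-(\nu)\ge\nu_{\rm ac}(\R^d)\ge J(r)$ for all $r>0$, where $\nu_{\rm ac}$ is the absolutely continuous part of $\nu$. So \eqref{Jalpha} forces $\Lambda_-(\nu)=\infty$, and Theorem \ref{T2} contains \cite[Theorems 1.2 and 1.4]{LMW}. The same lemma gives $\Lambda_-(\nu)=\infty$ for all stable and tempered stable L\'evy measures not carried by a hyperplane, whatever the spectral measure.

Next we turn to noises whose jump sizes have no smoothing effect at all, such as purely atomic ones. Here we ask for slightly more regularity of the drift.
\begin{itemize}
\item[(2-i)] \emph{$b_1\in C^1(\R^d;\R^d)$ has a bounded and uniformly continuous gradient, and $\<b_1(x)-b_1(y),x-y\>\le\kappa(|x-y|)|x-y|^2$ for all $x,y$.}
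\item[(2-ii)] \emph{$b(x,\mu)=b_1(x)+b_2(x,\mu)$, where $|b_2(x,\mu)-b_2(y,\mu')|\le\eps\big(|x-y|+W_1(\mu,\mu')\big)$.}
\item[(2-iii)] \emph{For every unit vector $v$ there is $c>0$ with $\nu\{z:|\<z,v\>|\ge c|z|\}=\infty$.}
\end{itemize}
Condition (2-iii) is the wide cone condition of Kulik \cite{Ku1}. For $d=1$ it only says that $\nu(\R)=\infty$.

\begin{theorem}\label{T3}
Suppose that {\rm(2-i)} and {\rm(2-iii)} hold. Then there are $\eps_*,C,\lambda>0$, depending only on $b_1$ and $\nu$, such that {\rm(E1)--(E3)} hold for every drift satisfying {\rm(2-ii)} with $\eps\le\eps_*$.
\end{theorem}

The obstruction to all these results is measured by
$$\Lambda_+(\nu)=\min_{|v|=1}\nu\{z:\<z,v\>\ne0\}.$$
The minimum is attained by Fatou's lemma, and it equals $\nu(\R^d)$ if $\nu$ is absolutely continuous.

\begin{theorem}\label{T4}
Suppose that $\Lambda_+(\nu)<\infty$. In each of the two cases below there are a vector field $b_1$, a unit vector $v$ and vectors $w_\eps=O(\eps)$ such that, for all sufficiently small $\eps>0$, equation \eqref{MV} with
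$$b(x,\mu)=b_1(x)+\eps\,v\int\<y,v\>\,\mu(dy)+w_\eps$$
has at least two invariant measures in $\mathscr P_1$.
\begin{itemize}
\item[(i)] If $K_1\ge\Lambda_+(\nu)$ and $K_2,l_0>0$ are given, one can arrange that $b$ satisfies {\rm(1-i)} with these constants.
\item[(ii)] If $d\ge2$, one can arrange that $b_1$ is of class $C^\infty$ and satisfies {\rm(2-i)} for some $\kappa$.
\end{itemize}
\end{theorem}

Take, for instance, compound Poisson noise with Gaussian jumps. Then $J(r)>0$, so the SDE with drift $b_1$ is exponentially ergodic in total variation by \cite[Theorem 1.1]{LMW}. Yet arbitrarily weak interactions destroy the uniqueness of the equilibrium. Hence \cite[Theorem 2.2]{LMW} has no McKean--Vlasov analogue under the same condition on the noise. A related effect was found for deterministic self-consistent $\beta$-maps by S\'elley \cite{Sel}.

\begin{corollary}\label{C5}
Let $d\ge2$. Suppose that $\nu$ is absolutely continuous, or that $Z$ has independent coordinates, or that $\nu$ is a product measure in polar coordinates $($e.g.\ rotationally invariant$)$. Then the following are equivalent.
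\begin{itemize}
\item[(a)] $\Lambda_+(\nu)=\infty$.
\item[(b)] For every $b_1$ satisfying {\rm(2-i)} for some $\kappa$, properties {\rm(E1)--(E3)} hold under {\rm(2-ii)} when $\eps$ is small enough.
\item[(c)] For every such $b_1$ of class $C^\infty$, equation \eqref{MV} has at most one invariant measure in $\mathscr P_1$ under {\rm(2-ii)} when $\eps$ is small enough.
\end{itemize}
\end{corollary}

\begin{remark}
For (E1) and (E2), the drift $b_1$ in Theorem \ref{T3} cannot be taken merely Lipschitz, and (2-iii) cannot be weakened to $\Lambda_+(\nu)=\infty$; see Examples \ref{Ex1} and \ref{Ex2}. We do not determine the exact threshold for every singular L\'evy measure, nor do we classify the measures with $\Lambda_+(\nu)=\infty$ that violate (2-iii). We also do not track the constants, or treat the Lyapunov-type drifts of \cite[Theorem 1.5]{LMW}.
\end{remark}

Here are two examples.
\begin{itemize}
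\item[(1)] The double-well drift $ax-|x|^2x$, $a>0$, has $K_1=a$. With a weak Lipschitz interaction it is covered by Theorem \ref{T2} if $Z$ is cylindrical $\alpha$-stable with $\alpha\in(1,2)$. It is also covered if $Z$ is compound Poisson with any jump density and a rate larger than $a$.
\item[(2)] Let $b_1(x)=-x+U(x)$ with $U\in C_b^2$, and let $Z$ have independent coordinates with L\'evy measure $\sum_{k\ge1}k^{-1}\delta_{1/k!}$. Theorem \ref{T3} applies, with no restriction on the size of $U$.
\end{itemize}

The positive results rest on a Lasota--Yorke inequality for the particle system with constants independent of $n$. Such inequalities are used for coupled map lattices in \cite{KL}. Our passage from it to a contraction adapts the weak Harris theorem of \cite{HM,HMS} to the additive metrics of \cite{Eb}. For Theorem \ref{T3} we use the randomness of the jump times. This idea goes back to \cite{CP}, and was used in \cite{NS,Ku1,Ku2} to obtain densities and Doeblin conditions under non-degeneracy assumptions on the drift. Our drift may be constant on open sets, and we use jump times differently: shifting many small jumps imitates a translation of the whole path inside the drift, and this cancels any expansion that the drift produces.

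In Section \ref{sec2} we prove contraction for general weakly coupled systems, which need not be of mean-field type. Section \ref{sec3} deduces Theorems \ref{T2} and \ref{T3}. Section \ref{sec4} proves Theorem \ref{T4}, Theorem \ref{T1} and Corollary \ref{C5}, and gives the two counterexamples.

\section{Exponential convergence for weakly coupled SDEs with L\'evy noise}\label{sec2}

For $x=(x^1,\dots,x^n)\in(\R^d)^n$ let $\|x\|=\sum_i|x^i|$. Write $x\sim_iy$ if $x^j=y^j$ for all $j\ne i$. We study the system
\begin{equation}\label{sys}
dX^i_t=B^i(X_t)\,dt+dZ^i_t,\qquad 1\le i\le n,
\end{equation}
under a Dobrushin-type condition, in which always $\eps\le1$.

\medskip
\noindent{\bf Assumption D$(\eps)$.} \emph{$B$ is continuous, and there are $\gamma_{ij}\ge0$ with $\max_j\sum_i\gamma_{ij}\le\eps$ such that for all $x,y$ and $i$, with $r_j=|x^j-y^j|$,}
$$\<B^i(x)-B^i(y),x^i-y^i\>\le r_i\Big(\kappa(r_i)r_i+\sum_j\gamma_{ij}r_j\Big).$$

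Then $B$ is one-sided Lipschitz, so the ordinary differential equation for $X-(Z^1,\dots,Z^n)$ has a unique global solution for every c\`adl\`ag driving path. It\^o's formula for $(1+|x|^2)^{1/2}$ gives $\Ee\|X_t\|<\infty$. Hence the semigroup $P_t$ of \eqref{sys} acts on Lipschitz functions. Define
$$\Lip_i(f)=\sup_{x\sim_iy,\,x\neq y}\frac{|f(x)-f(y)|}{|x^i-y^i|},\qquad
\Osc(f)=\max_i\sup_{x\sim_iy}\frac{|f(x)-f(y)|}{1+|x^i-y^i|}.$$
Then $\Lip(f)=\max_i\Lip_i(f)$ is the Lipschitz constant of $f$ for $\|\cdot\|$. \emph{No constant in this section depends on $n$ or on $\eps$.}

\subsection{Lasota--Yorke approach to exponential convergence: general framework}

Let $X,Y$ be two solutions, and $r_j(t)=|X^j_t-Y^j_t|$. On any interval where their driving paths have the same increments, $r_j$ is absolutely continuous, and almost everywhere
\begin{equation}\label{diffineq}
r_j'\le\kappa(r_j)r_j+a_j,\qquad a_j:=\sum_k\gamma_{jk}r_k,\qquad \sum_ja_j\le\eps\|X-Y\|.
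\end{equation}
In particular, $\|X-Y\|$ grows at most at the exponential rate $K_1+1$. If the solutions start from $x\sim_iy$ with $|x^i-y^i|=r$ and use the same noise, then for $t\le1$,
\begin{equation}\label{sync}
r_i(t)\le e^{K_1t}r+e^{2K_1+1}\eps r,\qquad \sum_{j\ne i}r_j(t)\le e^{2K_1+1}\eps r.
\end{equation}
Consequently, for $t\le1$ and some $C=C(K_1)$,
\begin{equation}\label{apriori}
\Lip_i(P_tf)\le e^{K_1t}\Lip_i(f)+C\eps\Lip(f),\qquad
\Osc(P_tf)\le C\big(\Osc(f)+\eps\Lip(f)\big).
\end{equation}

Let $S=\supp\nu\cup\{0\}$. To bring distant points together we only need the following property:
\begin{equation}\label{S}
\text{for every $u\in\R^d\setminus\{0\}$ there are $z,z'\in S$ with $|u+z-z'|<|u|$.}
\end{equation}

\begin{proposition}\label{Pharris}
Suppose that \eqref{S} holds, and let $T\in(0,1]$, $\theta\in(0,1)$ and $C_0\ge1$. There are $\eps_0,C,\lambda>0$, depending only on $T,\theta,C_0,\kappa$ and $\nu$, with the following property. If a system satisfies {\bf D}$(\eps)$ with $\eps\le\eps_0$, and
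\begin{equation}\label{LY}
\Lip(P_Tf)\le\theta\Lip(f)+C_0\Osc(f)\quad\text{for all Lipschitz }f,
\end{equation}
then $\Lip(P_tf)\le Ce^{-\lambda t}\Lip(f)$ for all Lipschitz $f$ and $t\ge0$.
\end{proposition}

\begin{proof}
Put $\delta=(1-\theta)/(2C_0)$, $q=e^{-K_2T}$ and $R=1\vee(l_0/q)$.

(i) We first find $p\in(0,1)$ and $R_2\ge1$ such that, whenever $x\sim_iy$ and $|x^i-y^i|\le R$, the solutions started from $x$ and $y$ can be coupled with
\begin{equation}\label{coupl}
\Pp\big(r_i(T)\le\delta/2\big)\ge p,\qquad \Ee\,r_i(T)\le R_2,\qquad \Ee\sum_{j\ne i}r_j(T)\le\eps R_2.
\end{equation}
Let $\nu_1=c(1\wedge|z|^2)\nu$, with $c\in(0,1]$ so small that $\nu_1(\R^d)\le1/2$. Let $\xi_k,\xi_k'$, $k\ge1$, be independent with law $\nu_1+(1-\nu_1(\R^d))\delta_0$, whose support is $S$. Let $(N_t)$ be a Poisson clock of rate one. We drive $X^i$ and $Y^i$ by
$$\tilde Z_t+\sum_{k\le N_t}\xi_k\qquad\text{and}\qquad\tilde Z_t+\sum_{k\le N_t}\xi'_k.$$
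Here $\tilde Z$ is an independent L\'evy process with L\'evy measure $\nu-\nu_1$, whose linear drift is chosen so that both processes are copies of $Z$. For $j\ne i$, the components $X^j$ and $Y^j$ use the same noise. By \eqref{diffineq},
$$\sup_{t\le T}\|X_t-Y_t\|\le e^{K_1+1}\Big(R+\sum_{k\le N_T}|\xi_k-\xi_k'|\Big).$$
This bound and \eqref{diffineq} for $j\ne i$ give the last two estimates in \eqref{coupl}.

Let $R_1=e^{K_1+1}R$. By \eqref{S} and compactness, there is $c_1\in(0,1/4]$ such that
$$\Pp\big(|u+\xi_1-\xi_1'|\le|u|-c_1\big)\ge c_1\qquad\text{whenever }\delta/4\le|u|\le R_1.$$
Call a ring of the clock at time $t$ \emph{good} if either $r_i(t-)\ge\delta/4$ and $r_i(t)\le r_i(t-)-c_1$, or $r_i(t-)<\delta/4$ and both marks are zero. As long as all rings are good and $t\le T$, we have $\|X_t-Y_t\|\le R_1$. Hence $r_i'\le(K_1+1)R_1$ between rings, and, given the clock and the past, the next ring is good with probability at least $c_1$.

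Take $\tau=T\wedge\frac{\delta}{4(K_1+1)R_1}$ and an integer $k>(R_1+1)/c_1$. With probability at least $p=e^{-T}(c_1\tau)^k/k!$, there are exactly $k$ rings in $[0,T]$, all of them good and all in $(T-\tau,T]$. On this event the total increase of $r_i$ over $[T-\tau,T]$ is at most $\delta/4$. At one of the rings we must have $r_i(t-)<\delta/4$, since otherwise $r_i(T)\le R_1+\delta/4-kc_1<0$. So $r_i(T)\le\delta/2$, which proves \eqref{coupl}.

(ii) Let $\beta=p/(8R_2)$, $\ell=\delta^{-1}+\beta$ and $\phi(r)=(1\wedge\frac r\delta)+\beta r$. Denote by $[f]$ the Lipschitz constant of $f$ for the metric $\sum_j\phi(|x^j-y^j|)$. Since this metric is additive, $[f]$ can be computed on pairs $x\sim_iy$. Assume $[f]\le1$, so that $\Lip(f)\le\ell$ and $\Osc(f)\le1$. Let $x\sim_iy$, $r=|x^i-y^i|$ and $D=|P_Tf(x)-P_Tf(y)|$.

If $r\le\delta$, then \eqref{LY} gives $D\le(\theta\ell+C_0)r\le\frac{1+\theta}2\phi(r)$.

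If $\delta<r\le R$ and $\ell\eps R_2\le p/8$, then \eqref{coupl} gives
$$D\le1-p/2+\beta R_2+\ell\eps R_2\le(1-p/4)\phi(r).$$

If $r>R$, we use the same noise for both solutions. Apply \eqref{diffineq} after the last time at which $r_i\le l_0$, or from time $0$ if there is no such time. This gives
$$r_i(T)\le\max(l_0,qr)+\int_0^Ta_i\,dt\le qr+e^{K_1+1}\eps r.$$
Put $q'=(1+q)/2$. Using \eqref{sync} and $r\ge1$, we obtain for small $\eps$
$$D\le1+\beta qr+2e^{2K_1+1}\ell\eps r\le1+\beta q'r\le\frac{1+\beta q'}{1+\beta}\,\phi(r).$$

Thus $[P_Tf]\le\theta'[f]$ with a fixed $\theta'<1$. Since $\beta[f]\le\Lip(f)\le\ell[f]$, the assertion follows by iteration and \eqref{apriori}.
\end{proof}

\subsection{The Lasota--Yorke inequality: one-sided Lipschitz drifts}

\begin{proposition}\label{Prough}
If $K_1<\Lambda_-(\nu)$, then \eqref{S} holds. Moreover, there are $\eps_1>0$, $\theta<1$ and $C_0$, depending only on $K_1$ and $\nu$, such that every system satisfying {\bf D}$(\eps)$ with $\eps\le\eps_1$ satisfies \eqref{LY} with $T=1$.
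\end{proposition}

\begin{proof}
Fix $\sigma>K_1$ and $\nu_0,M,C_1$ as in \eqref{Lambda}.

Suppose that \eqref{S} fails for some $u$. Then $S-S$ misses the open ball $B(-u,|u|)$, and hence also $B(-su,s|u|)$ for $0<s\le1$. Therefore $\dist(su+z,S)\ge s|u|$ for all $z\in S$. The function $f=\dist(\cdot,S)\wedge s|u|$ then satisfies $\nu_0f(su)-\nu_0f(0)=Ms|u|$. So \eqref{Lambda} yields $M\le M-\sigma+C_1s|u|$, which is false for small $s$.

Now fix $i$ and $f$ with $\Lip(f)=1$. Remove from $Z^i$ a compound Poisson component with L\'evy measure $\nu_0$, and let $Q_t$ be the semigroup of the resulting system. The bounds \eqref{apriori} were proved pathwise, so they hold for $Q_t$ too. Conditioning on the first jump of the removed component gives
$$P_tf=e^{-Mt}Q_tf+\int_0^te^{-M(t-s)}Q_{t-s}\big(\nu_0^{(i)}P_sf\big)\,ds,$$
where $\nu_0^{(i)}$ means $\nu_0$ acting in the variable $x^i$. By \eqref{Lambda},
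$$\Lip_i(\nu_0^{(i)}F)\le(M-\sigma)\Lip_i(F)+C_1\Osc(F),\qquad \Lip(\nu_0^{(i)}F)\le M\Lip(F).$$
The function $G(t)=e^{(M-K_1)t}\Lip_i(P_tf)$ is bounded and lower semicontinuous on $[0,1]$. By the above and \eqref{apriori},
$$G(t)\le1+C\big(\eps+\Osc(f)\big)+(M-\sigma)\int_0^tG(s)\,ds.$$
Gronwall's lemma gives $\Lip_i(P_1f)\le e^{K_1-\sigma}+C'(\eps+\Osc(f))$. Since $K_1<\sigma$, this is \eqref{LY} for small $\eps$.
\end{proof}

\begin{lemma}\label{Lval}
\begin{itemize}
\item[(i)] $\Lambda_-(\nu)\ge\nu_{\rm ac}(\R^d)\ge J(r)$ for every $r>0$.
\item[(ii)] Suppose that $\nu\ge\nu'$, where $\nu'(A)=\int\!\int_0^\infty\I_A(s\xi)q(\xi,s)\,ds\,\varsigma(d\xi)$ with $q\ge0$ and a finite measure $\varsigma$ on the unit sphere. Then
$$\Lambda_-(\nu)\ge\frac12\inf_{|v|=1}\int\<v,z/|z|\>^2\,\nu'(dz).$$
\end{itemize}
\end{lemma}

\begin{proof}
By mollification it suffices to check \eqref{Lambda} for smooth $f$. Let $a,\eta>0$.

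(i) Let $\nu_0=q\,dz$ be the restriction of $\nu_{\rm ac}$ to $\{|z|>a\}$. Choose $q_1\in C_c^\infty$ with $\|q-q_1\|_{L^1}\le\eta$. Integration by parts gives
$$\Lip(\nu_0f)\le\eta\Lip(f)+\Osc(f)\int(1+|z|)|\nabla q_1(z)|\,dz.$$
Letting $\eta,a\to0$ proves the first inequality. Next, let $E$ be a Lebesgue null set carrying the singular part of $\nu$. By Fubini's theorem, $(\delta_x*\nu)(E)=0$ for almost every $x$. For such $x$ we have $\nu\wedge(\delta_x*\nu)\le\nu_{\rm ac}$.

(ii) Let $\nu_0$ be the restriction of $\nu'$ to $\{|z|>a\}$. For unit vectors $v,\xi$,
$$\big|\partial_vf(x+s\xi)-\<v,\xi\>\,\partial_s[f(x+s\xi)]\big|\le\big(1-\tfrac12\<v,\xi\>^2\big)\Lip(f).$$
Approximate $q\I_{\{s>a\}}$ within $\eta$ in $L^1(\varsigma\otimes ds)$ by a smooth function with compact support in $\{s>0\}$, and integrate by parts in $s$. This shows that
$$\Lambda_-(\nu)\ge\frac12\min_{|v|=1}\int\<v,z/|z|\>^2\,\nu_0(dz)-\eta.$$
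The integrals are continuous in $v$ and increase as $a\downarrow0$. By compactness of the sphere, their minima converge to the infimum of the limit.
\end{proof}

\subsection{The Lasota--Yorke inequality: singular noise}

In this subsection we assume (2-i) and (2-iii), and consider drifts
\begin{equation}\label{add}
B^i(x)=b_1(x^i)+g^i(x),\qquad |g^i(x)-g^i(y)|\le\sum_j\gamma_{ij}|x^j-y^j|,
\end{equation}
with $\gamma_{ij}\ge0$ and $\max_j\sum_i\gamma_{ij}\le\eps\le1$. They satisfy {\bf D}$(\eps)$. Let $L\ge1$ be a bound for the operator norm of $\nabla b_1$, and let $\omega$ be a nondecreasing modulus of continuity for $\nabla b_1$.

\begin{proposition}\label{Psing}
Condition \eqref{S} holds. Moreover, there are $\eps_1>0$, $T\in(0,1]$, $\theta<1$ and $C_0$, depending only on $L,\omega,\kappa$ and $\nu$, such that \eqref{LY} holds for every drift \eqref{add} with $\eps\le\eps_1$.
\end{proposition}

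We start with two preparations. For a unit vector $e$ and $a>0$, set
$$\Gamma(e,a)=\big\{z:0<|z|<a,\ \big|z/|z|-e\big|<a\big\}.$$
The directions $e$ with $\nu(\Gamma(e,a))=\infty$ for all $a>0$ span $\R^d$. Indeed, suppose that they were all orthogonal to a unit vector $v$. By compactness, each set $\{e:|\<e,v\>|\ge c\}$ would be covered by finitely many caps whose cones have finite mass, contradicting (2-iii). Fix a basis $e_1,\dots,e_d$ of such directions. Fix also $c_0$ such that $\sum_k|v_k|\le c_0$ for every unit vector $v=\sum_kv_ke_k$.

Secondly, mollifying $b_1$, $g$ and $f$ preserves the bounds given by $L,\omega,\kappa,\gamma_{ij}$ and does not increase $\Lip(f)$ or $\Osc(f)$. The mollified functions converge uniformly, and hence so do the corresponding functions $P_Tf$. It is therefore enough to prove \eqref{LY} when $b_1,g,f$ are smooth with bounded derivatives of all positive orders, and $\Lip(f)=1$. We assume this from now on.

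Fix a starting point $x$, an index $i$, a unit vector $v\in\R^d$ and $T=2\tau\le1$. Let $(\mathscr F_t)$ be the filtration of the noises. Put $A_t=\nabla b_1(X^i_t)$, and let the matrices $\Phi_t$ solve $\Phi_t'=A_t\Phi_t$ on $[\tau,T]$ with $\Phi_\tau=I$.

The first lemma is the main step. It says that, up to lower order terms, the linearized flow can be switched off, and then switched on again on any event of our choice.

\begin{lemma}\label{Lshift}
For every $\beta\in(0,1)$ there is $C_\beta$, depending only on $\beta,L,\omega,\kappa$ and $\nu$, such that for every $\mathscr F_\tau$-measurable $\Psi$ with values in $[0,1]$,
$$|\<\nabla_iP_Tf(x),v\>|\le1+\Ee\big[\Psi(|\Phi_Tv|-1)\big]+\beta+C_\beta\big(\Osc(f)+\eps\big).$$
\end{lemma}

\begin{proof}
(i) For $z\in\R^d$, let $\bar z\in(\R^d)^n$ have $i$-th block $z$ and all other blocks zero. Write $\Delta_zF(y)=F(y+\bar z)-F(y)$, and likewise $\Delta_zb_1(y^i)=b_1(y^i+z)-b_1(y^i)$.

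Let $u(t,\cdot)=P_{T-t}f$. As the noise is additive, the derivatives of the flow in the starting point have deterministic bounds. So $u$ has bounded space derivatives of all positive orders and solves $(\partial_t+\mathcal L)u=0$, where $\mathcal L$ is the generator of \eqref{sys}. The jump part of $\mathcal L$ commutes with translations. Hence
\begin{align}
(\partial_t+\mathcal L)\nabla_iu(t,y)&=-\nabla b_1(y^i)^{\top}\nabla_iu(t,y)-R(t,y),\label{comm1}\\
(\partial_t+\mathcal L)\Delta_zu(t,y)&=-\<\Delta_zb_1(y^i),\nabla_iu(t,y+\bar z)\>-R_z(t,y),\label{comm2}
\end{align}
where $R=\sum_j(\nabla_ig^j)^\top\nabla_ju$ and $R_z(t,y)=\sum_j\<\Delta_zg^j(y),\nabla_ju(t,y+\bar z)\>$. By \eqref{add} and \eqref{apriori}, for $|z|\le1$,
$$|R|+|R_z|\le C\eps,\qquad |\Delta_zu|\le C\big(\Osc(f)+\eps\big).$$
Let $\alpha_t=1-\Psi\I_{\{t>\tau\}}$, which is a predictable process. Apply Dynkin's formula to \eqref{comm2}, first on $[0,\tau]$ and then, conditionally on $\mathscr F_\tau$, on $[\tau,T]$. This gives, for $|z|\le1$,
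\begin{equation}\label{ibp}
\Big|\Ee\int_0^T\alpha_t\<\Delta_zb_1(X^i_t),\nabla_iu(t,X_t+\bar z)\>\,dt\Big|\le C\big(\Osc(f)+\eps\big).
\end{equation}
This is the integration by parts formula for a shift in time of the jumps of size $z$.

(ii) Choose $a\in(0,1)$ with $e^Lc_0(\omega(a)+3La)\le\beta$. Then choose $a'>0$ such that each set $U_k=\Gamma(e_k,a)\cap\{|z|>a'\}$ has mass at least $a^{-2}$. Define
$$h(z)=\sum_{k=1}^d\frac{v_k\I_{U_k}(z)}{|z|\,\nu(U_k)},\qquad\text{so that}\quad\int|h|\,d\nu\le c_0/a'.$$
For $z\in U_k$ and $y\in\R^d$ we have $\big|\Delta_zb_1(y)/|z|-\nabla b_1(y)e_k\big|\le\omega(a)+La$. Therefore
\begin{equation}\label{lln}
\begin{split}
\Big|\int h(z)\Delta_zb_1(y)\,\nu(dz)-\nabla b_1(y)v\Big|&\le c_0(\omega(a)+La),\\
\Big(\int|h(z)\Delta_zb_1(y)|^2\,\nu(dz)\Big)^{1/2}&\le\sum_k|v_k|\,L\,\nu(U_k)^{-1/2}\le c_0La.
\end{split}
\end{equation}
Let $N$ be the Poisson random measure of the jumps of $Z^i$, and $\widetilde N$ its compensated version. Define $\R^d$-valued processes with $\rho_0=\bar\rho_0=v$ by
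$$d\rho_t=A_t\rho_t\,dt-\alpha_t\int h(z)\Delta_zb_1(X^i_{t-})\,N(dt,dz),\qquad
\bar\rho_t'=A_t(\bar\rho_t-\alpha_tv).$$
Then $\bar\rho_t=v$ for $t\le\tau$, and $\bar\rho_t=(1-\Psi)v+\Psi\Phi_tv$ for $t\ge\tau$. The difference satisfies
\begin{align*}
d(\rho_t-\bar\rho_t)={}&A_t(\rho_t-\bar\rho_t)\,dt+\alpha_t\Big(A_tv-\int h(z)\Delta_zb_1(X^i_t)\,\nu(dz)\Big)dt\\
&-\alpha_t\int h(z)\Delta_zb_1(X^i_{t-})\,\widetilde N(dt,dz).
\end{align*}
By \eqref{lln}, Doob's inequality and Gronwall's lemma, $\sup_{t\le T}|\rho_t-\bar\rho_t|$ has $L^2$-norm at most $e^Lc_0(\omega(a)+3La)\le\beta$. In particular,
\begin{equation}\label{rhoT}
\Ee|\rho_T|\le1+\Ee\big[\Psi(|\Phi_Tv|-1)\big]+\beta,\qquad \Ee\sup_{t\le T}|\rho_t|^2\le(e^L+1)^2.
\end{equation}

(iii) Put $p_t=\nabla_iu(t,X_t)$. By \eqref{comm1},
$$dp_t=-\big(A_t^\top p_t+R(t,X_t)\big)\,dt+dm_t$$
with a bounded martingale $m$. Since $\rho$ has finite variation, $d\<p_t,\rho_t\>=\<\rho_{t-},dp_t\>+\<p_t,d\rho_t\>$. The two terms containing $A_t$ cancel, and $\int\<\rho_{t-},dm_t\>$ is a martingale by \eqref{rhoT}. At a jump $z$ of $Z^i$ we have $p_t=\nabla_iu(t,X_{t-}+\bar z)$, because almost surely no other noise jumps at the same time. The compensation formula now gives
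\begin{align*}
\<p_0,v\>={}&\Ee\<p_T,\rho_T\>+\Ee\int_0^T\<R(t,X_t),\rho_t\>\,dt\\
&+\int h(z)\,\Ee\int_0^T\alpha_t\<\Delta_zb_1(X^i_t),\nabla_iu(t,X_t+\bar z)\>\,dt\,\nu(dz).
\end{align*}
Here $p_0=\nabla_iP_Tf(x)$ and $|p_T|\le1$. The lemma follows from \eqref{ibp} and \eqref{rhoT}.
\end{proof}

With $\Psi=0$ the lemma shows only that there is no expansion. To gain a strict contraction, we choose $\Psi$ so that, under the weight $\Psi$, the particle is spread almost uniformly along a long segment parallel to $v$.

\begin{lemma}\label{Ltilt}
There are $\tau\in(0,1/(2L)]$ and $\eta\in(0,1]$, depending only on $L,\omega,\kappa$ and $\nu$, such that for all $x,i,v$ there is an $\mathscr F_\tau$-measurable $\Psi\in[0,1]$ with
$$\Ee\big[\Psi(|\Phi_Tv|-1)\big]\le-\eta K_2\tau/2.$$
\end{lemma}

\begin{proof}
Let $l=l_0+1$ and $w=c_0l\sum_ke_k$. For $s\in[0,l]$ we have $w+sv=\sum_ky_k(s)e_k$, where $y_k(s)=c_0l+sv_k\in[0,2c_0l]$.

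Let $s_k\in(0,\tau)$ be the norm of a point of $\supp\nu\cap\Gamma(e_k,\tau)$. The open balls $V_k=B(s_ke_k,\tau s_k)$ have positive finite mass, and they are disjoint if $\tau$ is small. Let $\mathbf N=(N_1,\dots,N_d)$, where $N_k$ counts the jumps of $Z^i$ in $V_k$ during $[0,\tau]$. These are independent Poisson variables with positive means. Put $\mathbf m(s)=(\lfloor y_k(s)/s_k\rfloor)_{k\le d}$ and
$$\eta=\min\big\{\Pp(\mathbf N=\mathbf m):\mathbf m\in\mathbb Z^d,\ 0\le m_k\le2c_0l/s_k\big\},\qquad
\Psi=\frac\eta l\int_0^l\frac{\I_{\{\mathbf N=\mathbf m(s)\}}}{\Pp(\mathbf N=\mathbf m(s))}\,ds.$$
Then $0\le\Psi\le1$ and $\Ee\Psi=\eta>0$.

Let $\hat X$ be the solution of \eqref{sys} started from $x$, with the jumps counted by $\mathbf N$ deleted. It is independent of $\mathbf N$. On $\{\mathbf N=\mathbf m(s)\}$ the deleted jumps have total length at most $4dc_0l$, and their sum is within $d(2c_0l+1)\tau$ of $w+sv$. Since $B$ is $(L+1)$-Lipschitz for $\|\cdot\|$, Gronwall's lemma gives on this event
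$$|X^i_t-\hat X^i_t-w-sv|\le c_1\tau,\qquad \tau\le t\le2\tau,$$
with $c_1=c_1(d,c_0,l,L)$. By (2-i), for every $y\in\R^d$,
$$\frac1l\int_0^l\<\nabla b_1(y+sv)v,v\>\,ds=\frac1l\<b_1(y+lv)-b_1(y),v\>\le-K_2.$$
Taking $y=\hat X^i_t+w$ and using the independence, we get
$$\Ee\big[\Psi\<A_tv,v\>\big]\le\eta\big(-K_2+\omega(c_1\tau)\big),\qquad\tau\le t\le2\tau.$$
Finally, $|\Phi_Tv-v-\int_\tau^TA_tv\,dt|\le L^2\tau^2$, and $|v+y|\le1+\<v,y\>+|y|^2/2$ for all $y$. Hence
$$|\Phi_Tv|-1\le\int_\tau^{T}\<A_tv,v\>\,dt+2L^2\tau^2.$$
It remains to take $\tau$ so small that $\omega(c_1\tau)+2L^2\tau\le K_2/2$.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{Psing}$]
Given $u\ne0$, choose $k$ with $\<u,e_k\>\ne0$, and $z\in\supp\nu\cap\Gamma(e_k,a)$ with $a$ small. Then $|u+z|<|u|$ or $|u-z|<|u|$, so \eqref{S} holds.

Take $\tau,\eta,\Psi$ from Lemma \ref{Ltilt}, and apply Lemma \ref{Lshift} with $\beta=\eta K_2\tau/8$ (note that $K_2\le L$). If $C_\beta\eps\le\beta$, then
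$$|\<\nabla_iP_Tf(x),v\>|\le1-2\beta+C_\beta\Osc(f)$$
for all $x,i,v$. This is \eqref{LY}.
\end{proof}

\section{Exponential ergodicity and propagation of chaos for McKean--Vlasov SDEs}\label{sec3}

Conditions (2-i) and (2-ii) with $\eps<K_2$ imply (1-i) with $K_1+\eps$ and $K_2-\eps$ in place of $K_1$ and $K_2$. So (1-i) holds in the settings of both Theorem \ref{T2} and Theorem \ref{T3}. Dividing it by $|x-y|$ and letting $y\to x$ along an arbitrary direction, we get
\begin{equation}\label{lipmu}
|b(x,\mu)-b(x,\mu')|\le\eps W_1(\mu,\mu').
\end{equation}
In particular $|b(0,\mu)|\le C(1+\int|y|\,\mu(dy))$. For a continuous one-sided Lipschitz drift with this growth, and a noise with finite first moment, \eqref{MV} has a unique strong solution with finite first moments for each $\mu_0\in\mathscr P_1$ \cite[Proposition 3.1]{LMW}. It\^o's formula for $(1+|x|^2)^{1/2}$ gives $\Ee\sup_{s\le t}|X_s|<\infty$, so $t\mapsto\mu_t$ is continuous for $W_1$.

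\begin{proof}[Proof of Theorems $\ref{T2}$ and $\ref{T3}$]
(i) Let $\mu^x=\frac1n\sum_j\delta_{x^j}$, so that $W_1(\mu^x,\mu^y)\le\|x-y\|/n$. The system \eqref{PS} has the drift $B^i(x)=b(x^i,\mu^x)$. Under (1-i) it satisfies {\bf D}$(\eps)$ with $\gamma_{ij}=\eps/n$. Under (2-ii) it has the form \eqref{add} with $\gamma_{ij}=\eps(\I_{\{i=j\}}+1/n)$, whose column sums are $2\eps$. Combine Proposition \ref{Pharris} with Proposition \ref{Prough} or \ref{Psing}. For $\eps\le\eps_*$ this gives $\Lip(P^n_tf)\le Ce^{-\lambda t}\Lip(f)$, and Kantorovich duality yields (E1).

(ii) We combine (E1) with a finite time estimate, following a known scheme (see e.g.\ \cite{SS}). Let $\bar X^1,\dots,\bar X^n$ be independent solutions of \eqref{MV} with initial law $\mu_0$, and set
$$\delta_n(u)=\Ee\big|b(\bar X^1_u,\mu^{\bar X_u})-b(\bar X^1_u,\mu_u)\big|.$$
Start \eqref{PS} at time $s$ from $\bar X_s$, with the same noises as $\bar X$. Then \eqref{diffineq} holds with the additional term $|B^j(\bar X_u)-b(\bar X^j_u,\mu_u)|$ in the bound for $r_j'$. Hence, for $s\le t\le s+1$,
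$$\W_n(\mu_s^{\otimes n}P^n_{t-s},\mu_t^{\otimes n})\le e^{K_1+1}\sup_{u\le t}\delta_n(u).$$
With $t_k=k\wedge t$, the triangle inequality and (E1) give
\begin{equation}\label{tele}
\begin{split}
\W_n(\mu_0^{\otimes n}P^n_t,\mu_t^{\otimes n})
&\le\sum_{0\le k<t}Ce^{-\lambda(t-t_{k+1})}\,\W_n\big(\mu_{t_k}^{\otimes n}P^n_{t_{k+1}-t_k},\mu_{t_{k+1}}^{\otimes n}\big)\\
&\le C'\sup_{u\le t}\delta_n(u).
\end{split}
\end{equation}
Let $w_n(\mu)$ be the expected $W_1$-distance between $\mu$ and the empirical measure of $n$ independent samples from $\mu$. By \eqref{lipmu}, $\delta_n(u)\le\eps w_n(\mu_u)$. The functions $w_n$ are $2$-Lipschitz on $\mathscr P_1$, and they tend to zero on the dense set of finitely supported measures. So $w_n\to0$ uniformly on compact subsets of $\mathscr P_1$.

(iii) We have $\W_n(\mu^{\otimes n},\mu'^{\otimes n})=W_1(\mu,\mu')$. Apply \eqref{tele} to two solutions of \eqref{MV}, use (E1), and let $n\to\infty$ with $t$ fixed. This proves the inequality in (E2). The maps $\mu_0\mapsto\mu_t$ form a semigroup on the complete space $\mathscr P_1$ and are strict contractions for large $t$. They therefore have a unique common fixed point, which attracts all solutions. This proves (E2).

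It follows that $\{\mu_u:u\ge0\}$ is relatively compact in $\mathscr P_1$. Hence $\delta_n:=C'\sup_{u\ge0}\delta_n(u)\to0$, and \eqref{tele} and (E1) give the inequality in (E3).

(iv) It remains to prove the rate. Since $\sup_u|b(0,\mu_u)|<\infty$, condition (1-i) gives $\<b(x,\mu_u),x\>\le C-c|x|^2$ with $c>0$. Let $V(x)=(1+|x|^2)^{p/2}$. Its gradient is both Lipschitz and $(p-1)$-H\"older, so the generator of $Z$ applied to $V$ is at most $C(1+|x|^{p-1})$. Thus the full generator applied to $V$ is at most $C-c'V$ with $c'>0$, and $\sup_u\Ee|\bar X^1_u|^p<\infty$.

By \eqref{lipmu}, $k(x,\cdot)$ is $\eps$-Lipschitz. So the variables
$$\zeta_j=k(\bar X^1_u,\bar X^j_u)-b(\bar X^1_u,\mu_u),\qquad1\le j\le n,$$
are bounded in $L^p$, uniformly in $u$. Given $\bar X^1_u$, those with $j\ge2$ are independent and centred. We apply to each coordinate the inequality $\Ee|\sum\xi_j|^p\le2\sum\Ee|\xi_j|^p$ of \cite{vBE}, valid for independent centred real variables. This gives $\delta_n(u)=\frac1n\Ee|\sum_j\zeta_j|\le Cn^{1/p-1}$.
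\end{proof}

\section{Phase transitions for arbitrarily weak interactions}\label{sec4}

The mechanism is as follows. While the noise is silent in one direction, the drift first concentrates mass at a point and then amplifies any small force acting there. If the amplification is at least as fast as the jump rate, the stationary mean responds to a constant force with infinite slope. Then any positive feedback creates a second equilibrium.

\subsection{Monotone stationary solutions}

In this section $e_1,\dots,e_d$ is the standard basis, and $x_k=\<x,e_k\>$. Extend $Z$ to the time axis $\R$. Call a c\`adl\`ag process \emph{causal} if its value at each time $t$ is a fixed measurable function of $(Z_{t+s}-Z_t)_{s\le0}$. Causal processes are jointly stationary, and their past is independent of the future increments of $Z$.

\begin{lemma}\label{Lmono}
Let $\xi_t$ be a coordinate of $Z_t$ plus a multiple of $t$. Let $K>0$ and $O_t=\int_{-\infty}^te^{-K(t-s)}d\xi_s$. Let $Y$ be a real causal process. Let $U:\R^2\to\R$ be bounded, continuous and one-sided Lipschitz in the first variable, uniformly in the second. Then for each $h\in\R$ the equation
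\begin{equation}\label{scalar}
dX^h_t=\big(-KX^h_t+U(X^h_t,Y_t)+h\big)\,dt+d\xi_t
\end{equation}
has a causal solution, such that $X^h_t$ is nondecreasing in $h$ and
$$|X^h_t-O_t-h/K|\le\|U\|_\infty/K.$$
\end{lemma}

\begin{proof}
The process $X^h-O-h/K$ solves a scalar ordinary differential equation. This equation obeys the comparison principle and leaves $[-\|U\|_\infty/K,\|U\|_\infty/K]$ invariant. Start it at time $s$ from the left endpoint. By comparison, the resulting solution of \eqref{scalar} increases with $h$, and it increases as $s$ decreases. Its limit as $s\to-\infty$ is causal, and solves \eqref{scalar} by dominated convergence.
\end{proof}

\begin{lemma}\label{Lfix}
Suppose that the first coordinate of $dX=(\tilde b(X)+he_1)\,dt+dZ$ has the form \eqref{scalar}. Suppose also that the remaining coordinates form an autonomous equation with an integrable causal solution, of which $Y$ is a coordinate $($for $d=1$ take $Y=0)$. Put $m(h)=\Ee X^h_0$. If $0<\eps<K$ and $m(h_0)-m(0)\ge h_0/\eps$ for some $h_0>0$, then \eqref{MV} with
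$$b(x,\mu)=\tilde b(x)+\eps\Big(\int y_1\,\mu(dy)-m(0)\Big)e_1$$
has at least two invariant measures in $\mathscr P_1$.
\end{lemma}

\begin{proof}
Let $F(h)=\eps(m(h)-m(0))$. If $F(h)=h$, then $X^h$ together with the remaining coordinates is a stationary solution of \eqref{MV}. Distinct fixed points give distinct means, and one fixed point is $0$. By Lemma \ref{Lmono}, $F$ is nondecreasing and $F(h)<h$ for large $h$. Since $F(h_0)\ge h_0$, the number $\sup\{h:F(h)\ge h\}\ge h_0$ is another fixed point.
\end{proof}

\subsection{Non-uniqueness of invariant measures}

After an orthogonal change of coordinates we may assume that $\nu\{z_1\ne0\}=\Lambda:=\Lambda_+(\nu)<\infty$. Choose $c_1$ so that $\xi_t=\<Z_t,e_1\>+c_1t$ is a compound Poisson process of rate $\Lambda$, constant between its jumps.

\begin{proof}[Proof of Theorem $\ref{T4}${\rm(i)}]
Replacing $e_1$ by $-e_1$ if necessary, assume that $\Lambda=0$ or $\nu\{z_1<0\}>0$. Let $K=2K_2$, $a=K_2l_0/(K+K_1)$ and
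$$U(s)=(K+K_1)(s^+\wedge a)+\sqrt{s^-\wedge1},\qquad b_1(x)=-Kx+(U(x_1)+c_1)e_1.$$
The square root term is nonincreasing in $s$. Hence, with $r=|x-y|$,
$$\<b_1(x)-b_1(y),x-y\>\le-Kr^2+(K+K_1)\,r\,(r\wedge a)\le\kappa(r)r^2.$$
The coordinates other than the first are Ornstein--Uhlenbeck processes. Let $X^h$ be given by Lemma \ref{Lmono}.

We claim that $q:=\Pp(X^0_0=0)>0$. Between jumps, a solution started from a nonpositive point reaches $0$ in finite time and stays there. By stationarity it is therefore enough to show that $\Pp(X^0_0\le0)>0$. If $\Lambda=0$, this follows from the construction of $X^0$, since the approximating solutions start below $0$. Let $\Lambda>0$, and suppose that $X^0_0>0$ almost surely. Then $X^0\ge0$ at all times, and so
$$0\le X^0_1\le X^0_0+\|U\|_\infty+\xi_1-\xi_0.$$
This is impossible, because $\xi_1-\xi_0$ is independent of $X^0_0$ and unbounded below. The claim follows.

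For $s>0$, let $E_s$ be the event that $X^0_{-s}=0$ and $\xi$ does not jump in $(-s,0]$. These events decrease in $s$, and $\Pp(E_s)=qe^{-\Lambda s}$. Let $h>0$. On $E_s$ we have $X^0_0=0$ and $X^h_{-s}\ge0$. On $[0,a]$ the drift in \eqref{scalar} is $K_1X^h+h$. So, by comparison, $X^h_0\ge h\int_0^se^{K_1u}du$ on $E_s$, provided the right-hand side is at most $a$. Therefore
$$\liminf_{h\downarrow0}\frac{X^h_0-X^0_0}h\ge\int_0^\infty\I_{E_s}e^{K_1s}\,ds.$$
Since $X^h\ge X^0$ and $K_1\ge\Lambda$, Fatou's lemma gives
$$\liminf_{h\downarrow0}\frac{m(h)-m(0)}h\ge q\int_0^\infty e^{(K_1-\Lambda)s}\,ds=\infty.$$
Thus Lemma \ref{Lfix} applies for every $\eps\in(0,K)$. We take $v=e_1$ and $w_\eps=-\eps m(0)e_1$.
\end{proof}

For a smooth drift, a second coordinate serves as a slow clock which switches the first one from contraction to expansion.

\begin{proof}[Proof of Theorem $\ref{T4}${\rm(ii)}]
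Fix a smooth nonincreasing function $g$ with $g=0$ on $[-1,6]$ and $g(y)=-y$ for large $|y|$.

If $\nu\{z_2\ne0\}=0$, the second coordinate has no noise. Take $b_1(x)=(-x_1,g(x_2),-x_3,\dots,-x_d)$ and $v=e_1$, and let $w_\eps$ cancel the interaction at the stationary mean of the first coordinate. Then $x_2\equiv0$ and $x_2\equiv1$ give two invariant measures. From now on we may assume that $\nu\{z_2>0\}>0$.

(i) The set $G=\{z_1\ne0\}\cup\{|z|>1/16\}$ has finite mass. Choose $c_2$ such that $\xi'_t=\<Z_t,e_2\>+c_2t$ is, for $t\geq0$, the sum of a centred L\'evy process $M_t$ and of the second coordinates of the jumps in $G$. The process $M$ has jumps bounded by $1/16$ and is independent of the jumps in $G$. We claim that
\begin{equation}\label{ball}
\Pp\Big(\sup_{0\le s\le t}|M_s|\le1/4\Big)\ge e^{-C_Mt},\qquad t\ge0,
\end{equation}
for some $C_M$. Let $\psi(y)=((1-16y^2)^+)^3$, and let $\mathcal A$ be the generator of $M$. The $C^2$ function $\psi$ is convex on both half-lines $\{|y|\ge1/8\}$, so $\mathcal A\psi\ge0$ on $\{|y|\ge3/16\}$. Elsewhere $\psi$ is bounded away from zero. Hence $\mathcal A\psi\ge-C_M\psi$ for some $C_M$. Then $e^{C_Mt}\psi(M_t)$, stopped on leaving $(-1/4,1/4)$, is a submartingale, and \eqref{ball} follows.

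(ii) Take a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,5/4]$ and $\chi=0$ on $[7/4,\infty)$. Take $\varphi\in C_c^\infty(\R)$ with $\varphi(s)=s$ on $[-1,1]$. For $K\ge1$, to be fixed below, set
$$b_1(x)=\big(-Kx_1+2K\chi(x_2)\varphi(x_1)+c_1,\ g(x_2)+c_2,\ -x_3,\dots,-x_d\big).$$
This is a linear dissipative field plus a smooth function which is bounded together with its derivatives. So it satisfies (2-i) for some $\kappa$.

For $T\ge1$ consider $\tilde b=b_1-e_2/T$. Lemma \ref{Lmono} gives a causal solution of
$$dY=(g(Y)-1/T)\,dt+d\xi'.$$
The variable $Y_0$ lies within a fixed distance of $\int_{-\infty}^0e^s\,d\xi'_s$, which is unbounded above because $\xi'$ has positive jumps. So there are $R>5$ and $q>0$, independent of $T$ and $K$, with $\Pp(5\le Y_0\le R)\ge2q$. Now fix
$$K>K_0:=(\nu(G)+C_M)R.$$
Let $X^h$ be the causal solutions for the first coordinate. Since $|X^0_0|\le|O_0|+2\|\varphi\|_\infty$, the mean $m(0)$ is bounded uniformly in $T$. For the same reason there is $R_1$, independent of $T$, with $\Pp(|X^0_0|>R_1)\le q$.

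(iii) Let $E$ be the event that $5\le Y_0\le R$, that $|X^0_0|\le R_1$, and that on $(0,RT]$ there is no jump in $G$ and $|M|\le1/4$. By \eqref{ball}, $\Pp(E)\ge qe^{-K_0T}$.

On $E$, the function $\tilde Y=Y-M$ has derivative at most $-1/T$ while $\tilde Y\ge0$, and exactly $-1/T$ while $\tilde Y\in[0,5]$. So there is $t_0\le(R-5)T$ with $\tilde Y_{t_0+s}=5-s/T$ for $0\le s\le5T$. Until time $t_0+3T$ we have $\chi(Y)=0$, and thus $|X^0_{t_0+3T}|\le R_1e^{-3KT}$. On $[-1,1]$ the drift of $X^0$ is linear with slope at most $K$. Hence, for large $T$,
$$|X^0_t|\le R_1e^{-KT}\le1/2\qquad\text{for }t\in I:=[t_0+4T,t_0+5T].$$
On $I$ we have $\chi(Y)=1$. Let $h=Ke^{-KT}/2$. The function $X^0_t+h(e^{K(t-t_0-4T)}-1)/K$ stays in $[-1,1]$ on $I$, solves \eqref{scalar} there, and starts at or below $X^h$. It is therefore a lower bound for $X^h$ on $I$. By stationarity and $X^h\ge X^0$,
$$\frac{m(h)-m(0)}h=\frac1{hRT}\,\Ee\int_0^{RT}(X^h_t-X^0_t)\,dt\ge\frac{qe^{-K_0T}(e^{KT}-1-KT)}{K^2RT}.$$
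The right-hand side tends to infinity with $T$. Given $\eps\in(0,1)$, choose $T\ge1/\eps$ so large that it exceeds $1/\eps$. Lemma \ref{Lfix} then gives the assertion, with $v=e_1$ and $w_\eps=-\eps m(0)e_1-e_2/T$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T1}$]
We have $\Lambda_-(\nu)\ge\nu(\R^d)=\Lambda_+(\nu)$ by Lemma \ref{Lval}(i). Apply Theorems \ref{T2} and \ref{T4}(i).
\end{proof}

\begin{proof}[Proof of Corollary $\ref{C5}$]
Assume (a). If $\nu$ is absolutely continuous, then $\nu(\R^d)=\infty$, and Theorem \ref{T1} gives (b). If the coordinates are independent, then every coordinate axis has infinite mass. If $\nu$ is a polar product, then its radial factor is infinite and its angular factor is not carried by a hyperplane. In these two cases (2-iii) holds, and Theorem \ref{T3} gives (b). Clearly (b) implies (c), and (c) implies (a) by Theorem \ref{T4}(ii).
\end{proof}

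\subsection{On the assumptions of Theorem \ref{T3}}

Let $r_k=4^{-k^2}$ and $\ell_k=\sum_{j>k}jr_j$ for $k\ge1$. Then $\ell_k\le r_k/16$ and $\ell_k/r_k\to0$. The compact set
$$\Sigma=\Big\{\sum_km_kr_k:\ m_k\in\mathbb Z,\ |m_k|\le k\Big\}$$
is contained in $[-1/2,1/2]$. Let $N_k$, $k\ge1$, be independent random walks on $\mathbb Z$, started at $0$ and jumping to each neighbour at rate one. Let $H_t$ be the event that $|N_k(s)|\le k$ for all $k$ and all $s\le t$.

Put $a_k=2-2\cos\frac\pi{2k+2}$. The process $e^{a_kt}\cos\frac{\pi N_k(t)}{2k+2}$ is a martingale which vanishes when $|N_k|=k+1$. Since $\sum_ka_k\le\sum_k\pi^2/(2k+2)^2<2$, optional stopping gives
$$\Pp(H_t)\ge e^{-2t}.$$
In both examples below there is no interaction, and the contraction in (E1) and (E2) fails.

\begin{example}[Lipschitz drift]\label{Ex1}
Let $d=1$ and $Z_t=\sum_kN_k(t)r_k$, so that (2-iii) holds. Let $b$ be Lipschitz, with $b=3\dist(\cdot,\Sigma)$ on $[-1,1]$ and $b(x)=-x$ for $|x|\ge2$. Fix $t$, and take $k$ so large that $4\ell_ke^{3t}\le r_k/2$. Let $X,Y$ start from $0$ and $4\ell_k$ with the same noise, and put $D=Y-X\ge0$.

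On $H_t$ we have $X_s=Z_s\in\Sigma$ and $D_s\le4\ell_ke^{3s}\le r_k/2$ for $s\le t$. Every point of $\Sigma$ is within $\ell_k$ of $r_k\mathbb Z$, so $D'\ge3(D-2\ell_k)$. Thus $D_t\ge2\ell_ke^{3t}$ on $H_t$, and
$$W_1\big(\operatorname{Law}(X_t),\operatorname{Law}(Y_t)\big)\ge\Ee D_t\ge\tfrac12e^{t}D_0.$$
\end{example}

\begin{example}[Jumps tangent to a line]\label{Ex2}
Let $d=2$ and $Z_t=\sum_kN_k(t)(r_k,r_k^2)$. A similar L\'evy measure appears, for another purpose, in \cite[Section 2.1]{Ku1}. Each line through the origin carries at most two atoms of $\nu$, so $\Lambda_+(\nu)=\infty$.

Define $\gamma$ on $\Sigma$ by $\gamma(\sum m_kr_k)=\sum m_kr_k^2$. If two sequences first differ at index $k$, by $j\ne0$, then the corresponding points $y,y'$ satisfy
$$|y-y'|\ge|j|r_k/2,\qquad|\gamma(y)-\gamma(y')|\le2|j|r_k^2\le8|y-y'|^2.$$
So $\gamma$ is well defined, and by Whitney's extension theorem it extends to a function in $C^1_c(\R)$. Let $g$ be as in the proof of Theorem \ref{T4}(ii). Let $\psi$ be smooth with $\psi(0)=0$, $\psi'(0)=3$ and $\psi(y)=-y$ for large $|y|$. Then
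$$b(x)=\big(g(x_1),\ \psi(x_2-\gamma(x_1))\big)$$
satisfies (2-i) for some $\kappa$. On $H_t$ the solution started from $0$ equals $Z$ and stays on the graph of $\gamma$. Therefore
$$\frac{\partial}{\partial x_2}\Ee^x\<X_t,e_2\>\Big|_{x=0}=\Ee^0\exp\int_0^t\psi'\big(\<X_s,e_2\>-\gamma(\<X_s,e_1\>)\big)\,ds\ge e^{3t}\,\Pp(H_t)\ge e^t.$$
\end{example}

\end{document}
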